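# Nelson's Markov property from a single independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Markov property of the free field on a compact Riemannian manifold, for arbitrary open sets. The field outside the set is generated by the boundary field and a noise independent of the inside, and that noise can be dropped from the conditioning. The proof needs no pre-Markov identity, second quantization or Gaussian conditioning formula. We also deduce the Markov property of the $P(\phi)_2$ field without localizing the interaction or its cutoffs.

## 1. The theorem and its known proofs

Let $M$ be a compact connected Riemannian manifold without boundary, with volume element $d\tau$. Let $m>0$ and $L=-\Delta+m^2$. Write $\langle f,h\rangle$ for the pairing of a distribution with a function. Let $H=H^{-1}(M)$ be the real Sobolev space with inner product $(f,g)=\langle f,L^{-1}g\rangle$. Thus

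$$(f,Lh)=\langle f,h\rangle\qquad(f\in H,\ h\in C^\infty(M)).\tag{1}$$

The free field is the centered Gaussian family $\{\phi(f):f\in H\}$ with covariance $(f,g)$. It is defined on a probability space $(Q,\mathcal O,\mu)$ and generates $\mathcal O$. All $\sigma$-algebras are taken to contain the null sets.

For $K\subset H$, let $\sigma(K)$ be the $\sigma$-algebra generated by $\{\phi(f):f\in K\}$. For closed $A\subset M$, put

$$H_A=\{f\in H:\operatorname{supp}f\subset A\},\qquad \mathcal O_A=\sigma(H_A),\qquad \mathcal E_A=\mathbb E[\,\cdot\mid\mathcal O_A].$$

Each $H_A$ is a closed subspace of $H$.

**Theorem 1.** *Let $A,B$ be closed sets with $A\cup B=M$. For every integrable $\mathcal O_B$-measurable $F$,*

$$\mathcal E_AF=\mathcal E_{A\cap B}F .$$

*Equivalently, $\mathcal E_A\mathcal E_B=\mathcal E_{A\cap B}$ on $L^1(\mu)$.*

For any open $\Omega$, take $A=\Omega^c$ and $B=\bar\Omega$. This gives

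$$\mathcal E_{\Omega^c}\mathcal E_{\bar\Omega}=\mathcal E_{\partial\Omega},$$

which is the main theorem of Dimock [4, Theorem 1], with the same $\sigma$-algebras. There is no condition on the dimension or on $\partial\Omega$.

### Previous work

The theorem is due to Nelson [7, 8] on $\mathbb R^d$ and to Dimock in the present setting. Röckner [12] and Ooi [10] prove versions for local Dirichlet forms. The proofs I know have two stages. Let $e_A$ be the orthogonal projection onto $H_A$.

**Stage I: the pre-Markov identity** $e_{\Omega^c}e_{\bar\Omega}=e_{\partial\Omega}$. Nelson's argument (see also [15]) locates the support of $e_{\Omega^c}f$ by testing against smooth functions. Dimock uses the duality between $H^1$ and $H^{-1}$ to decompose $H$ into three orthogonal summands.

**Stage II: the passage from linear to arbitrary functions of the field.** Nelson and Dimock identify $L^2(\mu)$ with Fock space and use the second quantization formula $\mathcal E_A=\Gamma(e_A)$. Ooi uses a Gaussian lemma of Pitt [11]. The most elementary version of this stage computes

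$$\mathcal E_Ae^{i\phi(f)}=e^{i\phi(e_Af)}\,e^{-\|f-e_Af\|^2/2}$$

and then uses the density of the span of the exponentials in $L^2$.

The simplest earlier proof I know is Nelson's Stage I followed by this last version of Stage II.

### What is new

The Markov properties of the free and $P(\phi)_2$ fields are known. The contribution is two simplifications of their proofs.

1. Section 2 proves Theorem 1 in one stage. It identifies generators of $\mathcal O_A$, and this treats every $F$ at once. No projection or conditional expectation is computed.
2. Section 4 proves the interacting version [4, Theorem 4] from a pointwise identity for the classical potential. It does not use the local measurability of the interaction, on which the usual proof rests.

## 2. Proof of Theorem 1

We use three elementary facts.

**(a)** *$\sigma(K)$ is unchanged if $K$ is replaced by its closed linear span.* Indeed, $\phi:H\to L^2(\mu)$ is a linear isometry, and $L^2$ limits preserve measurability.

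**(b)** *If $K\perp K'$, then $\sigma(K)$ and $\sigma(K')$ are independent.* Indeed, uncorrelated jointly Gaussian families are independent.

**(c)** *Let $\mathcal C\subset\mathcal B$ be $\sigma$-algebras and let $\mathcal N$ be independent of $\mathcal B$. If $F$ is integrable and $\mathcal B$-measurable, then $\mathbb E[F\mid\mathcal C\vee\mathcal N]=\mathbb E[F\mid\mathcal C]$.*

Fact (c) is a basic rule of conditional expectation [16, §9.7(k)]. To check it, put $G=F-\mathbb E[F\mid\mathcal C]$. For $X\in\mathcal C$ and $Y\in\mathcal N$ we have $\mathbb E[G1_X1_Y]=\mathbb E[G1_X]\,\mu(Y)=0$. The sets $X\cap Y$ form a $\pi$-system generating $\mathcal C\vee\mathcal N$, so (c) follows.

**Proof of Theorem 1.** Let

$$D_B=\{Lh: h\in C_c^\infty(M\setminus B)\}.$$

By (1) and the definition of support, $D_B^\perp=H_B$. Since $L$ does not enlarge supports and $M\setminus B\subset A$, we also have $D_B\subset H_A$. The orthogonal complement of $D_B$ in the Hilbert space $H_A$ is therefore $H_A\cap H_B=H_{A\cap B}$. That is,

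$$H_A=H_{A\cap B}\oplus\overline{D_B}.\tag{2}$$

By (a), $\mathcal O_A=\mathcal O_{A\cap B}\vee\sigma(D_B)$. By (b), $\sigma(D_B)$ is independent of $\mathcal O_B$. By (c), $\mathcal E_AF=\mathcal E_{A\cap B}F$. ∎

The operator form follows from the tower property. By monotone convergence, the theorem also holds for every nonnegative $\mathcal O_B$-measurable $F$.

## 3. Comparison and credit

This is the argument one gives for Brownian motion: the future is generated by the present and by increments independent of the past. Here the variables $\phi(Lh)$ play the part of the increments.

All three proofs compared below use identity (1), the locality of $L$, orthogonal complements in Hilbert space, and basic properties of Gaussian variables and conditional expectation. The table shows what they need in addition.

| Ingredient | Dimock | Nelson's Stage I with exponentials | Section 2 |
|---|---|---|---|
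| $H^1_0$ spaces and a three-term decomposition | yes | no | no |
| Pre-Markov identity | yes | yes | no |
| Fock space and second quantization | yes | no | no |
| A formula for $\mathcal E_A$ in terms of $e_A$ | yes | yes | no |
| Density of polynomials or exponentials in $L^2(\mu)$ | yes | yes | no |

Nelson's Stage I is already about as short as our derivation of (2). The saving over his proof is Stage II. The pre-Markov identity needs a further Gaussian theorem to reach nonlinear functions. Identity (2) says which variables generate $\mathcal O_A$, so the general rule (c) suffices.

The ingredients are classical.

- The field $h\mapsto\phi(Lh)$ is the dual, or biorthogonal, field of the Gaussian Markov theory [6, 13].
- For $A=\Omega^c$ and $B=\bar\Omega$, identity (2) is equivalent to part of [4, Corollary 1]. Dimock derives it from his decomposition lemma and uses it for sewing. We proved it directly.
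- Independence of orthogonal pieces also underlies the *domain* Markov property [14, §2.6]. That property splits the field into a Dirichlet part and a harmonic part. It does not by itself identify the boundary $\sigma$-algebra; see the discussion in [10].

I have not found the arrangement of Section 2 in the literature, although so short an argument may have been noticed before.

**Remark (zero mass).** The proof applies unchanged when $m=0$, a case excluded from [4, Theorem 1] but within the scope of [10]. Take $L=-\Delta$ and $H=\{f\in H^{-1}(M):\langle f,1\rangle=0\}$, so that the field is considered modulo constants. For smooth $h$ we have $Lh\in H$, and $L^{-1}Lh$ differs from $h$ by a constant. Hence (1) still holds.

## 4. Interacting fields

Theorem 1 does not depend on this section. We again take $m>0$.

The usual proof for an interaction $V=\int_M{:}P(\phi){:}\,d\tau$ splits the integral into two regions and shows that each part is measurable with respect to the field in its region [8, 15]. This step needs care. For example, spectral cutoffs destroy local measurability [1], and $\partial\Omega$ may have positive volume. We avoid the step by splitting $V$ with conditional expectations.

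Put $W(f)=\exp\big(\phi(f)-\tfrac12\|f\|^2\big)$. Then

$$\mathbb E\,W(f)=1,\qquad \mathbb E[W(f)W(g)]=e^{(f,g)}.\tag{3}$$

In particular, $W:H\to L^2(\mu)$ is continuous. In this section we use the standard fact that the linear span of $\{W(f):f\in H\}$ is dense in $L^2(\mu)$ [9, Lemma 1.1.2].

For real $V\in L^2(\mu)$ and real $h\in C^\infty(M)$, define

$$S(h)=\mathbb E[V\,W(Lh)].$$

This is the $S$-transform of Gaussian analysis; see [5].

**Theorem 2.** *Let $V\in L^2(\mu)$ be real, with $Z=\mathbb E\,e^{-V}<\infty$, and let $d\nu=Z^{-1}e^{-V}d\mu$. Suppose that*

$$S(h+u+v)-S(h+u)-S(h+v)+S(h)=0\tag{4}$$

*for all smooth $h,u,v$ such that $u$ and $v$ have disjoint supports. Let $A,B$ be closed sets with $A\cup B=M$. Then, for every $\nu$-integrable $\mathcal O_B$-measurable $F$,*

$$\mathbb E_\nu[F\mid\mathcal O_A]=\mathbb E_\nu[F\mid\mathcal O_{A\cap B}].$$

Condition (4) is the familiar additivity property of local functionals; see [2].

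**Proof.** Put $C=A\cap B$ and $D_A=\{Lu:u\in C_c^\infty(M\setminus A)\}$.

*Step 1: we show that $R:=V-\mathcal E_AV-\mathcal E_BV+\mathcal E_CV$ vanishes.*

Since $D_A^\perp=H_A$, identity (2) gives

$$H=\overline{D_A}\oplus\overline{D_B}\oplus H_C.$$

Let $f=a+b+c$ with $a\in D_A$, $b\in D_B$ and $c\in H_C$. Such $f$ are dense in $H$.

We have $W(f)=W(a)W(b+c)$. The second factor is $\mathcal O_A$-measurable. The first has mean one and is independent of $\mathcal O_A$, by (b). This gives the first formula below, and the other two follow in the same way:

$$\mathcal E_AW(f)=W(b+c),\qquad \mathcal E_BW(f)=W(a+c),\qquad \mathcal E_CW(f)=W(c).$$

Conditional expectations are self-adjoint on $L^2(\mu)$, so

$$\mathbb E[R\,W(f)]=\mathbb E\big[V\big(W(a+b+c)-W(b+c)-W(a+c)+W(c)\big)\big].\tag{5}$$

Fix $a=Lu$ and $b=Lv$. The supports of $u$ and $v$ lie in the disjoint sets $M\setminus A$ and $M\setminus B$. The right side of (5) is defined and continuous for all $c\in H$. By (4), it vanishes when $c=Lh$ with $h$ smooth. These $c$ are dense in $H$ by (1), so it vanishes for all $c$.

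Thus $R$ is orthogonal to $W(f)$ for a dense set of $f$, and by continuity for every $f$. Hence $R=0$.

*Step 2: Bayes' formula.*

By Step 1, $V=V_1+V_2$, where $V_1=\mathcal E_AV-\mathcal E_CV$ is $\mathcal O_A$-measurable and $V_2=\mathcal E_BV$ is $\mathcal O_B$-measurable. For bounded, nonnegative, $\mathcal O_B$-measurable $F$,

$$\mathbb E_\nu[F\mid\mathcal O_A]
=\frac{\mathcal E_A(Fe^{-V})}{\mathcal E_A(e^{-V})}
=\frac{\mathcal E_A(Fe^{-V_2})}{\mathcal E_A(e^{-V_2})}
=\frac{\mathcal E_C(Fe^{-V_2})}{\mathcal E_C(e^{-V_2})}.$$

The last equality is Theorem 1 for nonnegative functions. The denominators are almost surely positive and finite, because $\mathcal E_A(e^{-V_2})=e^{V_1}\mathcal E_A(e^{-V})$.

The final expression is $\mathcal O_C$-measurable. By the tower property, it equals $\mathbb E_\nu[F\mid\mathcal O_C]$. Linearity and truncation give the result for every $\nu$-integrable $\mathcal O_B$-measurable $F$. ∎

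### The $P(\phi)_2$ field

Let $\dim M=2$ and let $P$ be a real polynomial bounded below. Wick powers are defined by the $L^2$-convergent expansion

$$W(tg)=\sum_{n\ge0}\frac{t^n}{n!}\,{:}\phi(g)^n{:}\,.$$

The interaction is the $L^2(\mu)$ limit

$$V=\lim_{\varepsilon\to0}\int_M{:}P(\phi(p_{\varepsilon,x})){:}\,d\tau(x).$$

Here $p_{\varepsilon,x}$ is a standard smooth approximation to $\delta_x$, such as the heat kernel. For smooth $h$ it satisfies $\langle p_{\varepsilon,x},h\rangle\to h(x)$ uniformly in $x$.

The limit exists and $e^{-V}$ is integrable, by Nelson [8] in the plane and by De Angelis, de Falco and Di Genova [3] on manifolds. These two facts are needed to define $\nu$ at all, and Dimock quotes them for that purpose. We use nothing else about the construction.

**Corollary** ([4, Theorem 4]). *Let $\nu$ be the $P(\phi)_2$ measure and let $\Omega\subset M$ be open. For every $\nu$-integrable $\mathcal O_{\bar\Omega}$-measurable $F$,*

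$$\mathbb E_\nu[F\mid\mathcal O_{\Omega^c}]=\mathbb E_\nu[F\mid\mathcal O_{\partial\Omega}].$$

**Proof.** By (1) and (3), $\mathbb E[W(tg)W(Lh)]=e^{t\langle g,h\rangle}$. Comparing powers of $t$ gives $\mathbb E[{:}\phi(g)^n{:}\,W(Lh)]=\langle g,h\rangle^n$. Therefore

$$S(h)=\lim_{\varepsilon\to0}\int_MP(\langle p_{\varepsilon,x},h\rangle)\,d\tau(x)=\int_MP(h)\,d\tau .$$

If $u$ and $v$ have disjoint supports, then at each point one of them vanishes. So

$$P(h+u+v)-P(h+u)-P(h+v)+P(h)=0$$

pointwise. Integrating gives (4), and Theorem 2 applies with $A=\Omega^c$ and $B=\bar\Omega$. ∎
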